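\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Spectral Gap for Two Particles under Block Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caputo conjectured that the block shuffle on a weighted hypergraph has the same spectral gap as the
random walk of a single particle. We prove the two-particle case of this conjecture for every hypergraph
whose blocks have at least four vertices. The number of vertices, the weights, and the way in which
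the blocks overlap or nest are arbitrary. When blocks with two or three vertices are also present, we
obtain the identity up to a factor $3/4$. The proof rests on an inequality for tensors with three
indices, obtained by taking medians in an eigenbasis of a one-particle operator.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers: 60J27, 60K35, 05C65, 15A45}}
\leftline{\footnotesize{\qquad Key Words: spectral gap, hypergraph, interchange process, exclusion process}}

\section{Introduction}

\subsection{The block shuffle}

Let $n\geq 4$ and $[n]=\{1,\dots,n\}$. A {\em block} is a set $A\subseteq[n]$ with at least two elements.
We always write $a=|A|$, and $S_A$ denotes the group of permutations of $[n]$ that fix every point outside $A$.
A {\em weighted hypergraph} is a family $w=(w_A)$ of non-negative numbers indexed by the blocks.

Place $k$ labeled particles at distinct points of $[n]$. Each block $A$ carries an independent Poisson clock
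of rate $w_A$. When it rings, a uniformly distributed element of $S_A$ is applied to the positions of the particles.
This process is the {\em block shuffle}. Its state space is the set $\Omega_k$ of $k$-tuples of distinct points of $[n]$.

Equip $\Omega_k$ with counting measure, and let $\|\cdot\|$ be the norm in $\ell^2(\Omega_k)$. The operator
$$
P_Af(x_1,\dots,x_k):=\frac1{a!}\sum_{\pi\in S_A}f(\pi x_1,\dots,\pi x_k)
$$
is an orthogonal projection, and the generator of the process is $-\sum_Aw_A(I-P_A)$. The Dirichlet form is therefore
\begin{equation}\label{dir}
\cE_k(f,f)=\sum_Aw_A\|f-P_Af\|^2\ ,
\end{equation}
and the {\em spectral gap} is
\begin{equation}\label{gap}
\Delta_k(w):=\inf\{\cE_k(f,f)\ :\ \|f\|=1\ ,\ \langle f,1\rangle=0\}\ .
\end{equation}

A function of the first $k$ positions has the same Rayleigh quotient on $\Omega_{k+1}$ as on $\Omega_k$. Hence
\begin{equation}\label{mono}
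\Delta_n(w)\leq\dots\leq\Delta_2(w)\leq\Delta_1(w)\ .
\end{equation}
Caputo's conjecture asserts that all of these numbers are equal.

For $k=1$ everything is explicit. Let $\one_A\in\R^n$ be the indicator of $A$, let $\one=\one_{[n]}$, and let
$e_1,\dots,e_n$ be the standard basis. On $\ell^2(\Omega_1)=\R^n$, the operator $I-P_A$ is the matrix
\begin{equation}\label{QA}
Q_A:=\sum_{x\in A}e_xe_x^T-\frac1a\one_A\one_A^T=\frac1a\sum_{\{x,y\}\subseteq A}(e_x-e_y)(e_x-e_y)^T\ .
\end{equation}
It is the orthogonal projection onto the vectors that are supported in $A$ and have sum zero. Put $Q:=Q_{[n]}$, and
put $Q_B:=0$ when $B$ is a single point. Then $\Delta_1(w)$ is the largest number for which the matrix inequality
\begin{equation}\label{one}
\sum_Aw_AQ_A\geq\Delta_1(w)\,Q
\end{equation}
holds. In particular, $\Delta_1$ is non-decreasing in each weight and homogeneous of degree one.

We prove the following theorem.

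\begin{thm}\label{MAIN}
Let $n\geq4$, and let $w$ be any weighted hypergraph on $[n]$ with $w_A=0$ for $|A|\leq3$. Then
\begin{equation}\label{main1}
\Delta_2(w)=\Delta_1(w)\ .
\end{equation}
For an arbitrary weighted hypergraph $w$, let $w'$ be obtained by multiplying the weights of the blocks of size two by
$\frac34$ and those of the blocks of size three by $\frac9{10}$. Then
\begin{equation}\label{main2}
\Delta_2(w)\geq\Delta_1(w')\geq\tfrac34\Delta_1(w)\ .
\end{equation}
\end{thm}

The symmetric functions on $\Omega_2$ are the observables of the two-particle {\em exclusion process}, in which the labels
are forgotten. For this process we also identify the slowest modes.

\begin{thm}\label{MODES}
Suppose that $w_A=0$ for $|A|\leq3$, and that the blocks $A\neq[n]$ of positive weight form a connected hypergraph on $[n]$.
Then the symmetric eigenfunctions of $\sum_Aw_A(I-P_A)$ on $\Omega_2$ with eigenvalue $\Delta_1(w)$ are exactly the functions
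$g(x)+g(y)$, where $g$ is an eigenvector of $\sum_Aw_AQ_A$ with that eigenvalue.
\end{thm}

These results do not settle the whole conjecture. We prove nothing about three or more particles, and when blocks of size
two or three occur together with larger ones we prove only \eqref{main2}.

\subsection{Context and previous results}

When all blocks have two elements, the block shuffle with $k=n$ is the interchange process on a weighted graph. The identity
$\Delta_n=\Delta_1$ is then Aldous' spectral gap conjecture, which was proved by Caputo, Liggett and Richthammer \cite{CLR}.
Their argument removes one vertex at a time by electric network reduction, and controls each removal by the octopus inequality.
Caputo's extension to hypergraphs is recorded in \cite{Ce}, \cite{Li} and \cite[Conjecture 1.7]{BC}.

Bristiel and Caputo \cite[Theorem 1.8]{BC} proved the conjecture when $w_A$ depends only on $|A|$. Alon, Kozma and Puder
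\cite{AKP} generalized the octopus inequality, and deduced the conjecture when all blocks contain a fixed set and have at most
two further points. They also treated certain tree-like hypergraphs, and blocks of size at least $n-1$. Levhari and Puder \cite{LP}
showed that every valid instance transfers to the wreath products $G\wr S_n$. These results allow any number of particles, but the
instances that they cover all have a special geometry. In Theorem~\ref{MAIN} the number of particles is two, and the geometry is unrestricted.

There is good reason to single out the step from one particle to two. For the Kipnis--Marchioro--Presutti model on an arbitrary
hypergraph, Caputo, Quattropani and Sau \cite{CQS} proved that the gap is always attained with at most two particles, and that one
particle need not suffice. In that model the analog of \eqref{mono} can thus be strict only at the step considered here, and it
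sometimes is. They also bound the purely two-particle part of the spectrum from below by
$\frac{s}{1+s}(1+\frac1{s_0})$ times the one-particle gap, where $s$ is the least total Dirichlet parameter of a block and $s_0$ is that of the whole
system \cite[Section 1.2]{CQS}. The constant $\theta_a$ in \eqref{theta} below is the formal value of this factor at $s=-a$, $s_0=-n$.
Their theorem concerns positive parameters, and does not apply to the block shuffle.

Our proof removes no vertices and uses no octopus inequality. We bound the two-particle Dirichlet form from below by an expression
that is linear in the one-particle operator. The matrix representing this expression is not positive, and the main work is to correct
it at a cost that every block of size at least four can afford. Section~\ref{RED} reduces the theorems to a single estimate, which is proved in
Sections~\ref{BLOCK}--\ref{PROOF}. Section~\ref{BROAD} treats sites that can hold several particles.

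\section{The reduction}\label{RED}

We regard a function on $\Omega_2$ as a real $n\times n$ matrix with zero diagonal, so that $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{defi}
Let $\cA$ be the space of functions on $\Omega_2$ of the form $g(x)+h(y)$. Its orthogonal complement consists of the matrices with zero
diagonal whose row and column sums all vanish. Let $\cS$ and $\cT$ be the spaces of symmetric and of antisymmetric matrices in $\cA^\perp$.
\end{defi}

Each summand of the orthogonal decomposition $\ell^2(\Omega_2)=\cA\oplus\cT\oplus\cS$ is invariant under permutations of $[n]$, and hence under
every $P_A$. The three may therefore be treated separately. The first two present no difficulty.

\begin{lm}\label{EASY}
Let $w$ be arbitrary. If $f\in\cA$ is orthogonal to the constants, or if $f\in\cT$, then $\cE_2(f,f)\geq\Delta_1(w)\|f\|^2$.
\end{lm}

\begin{proof}
Let $g$ run through an eigenbasis of $\sum_Aw_AQ_A$ in $\one^\perp$. The functions $(x,y)\mapsto g(x)$ and $(x,y)\mapsto g(y)$ are eigenfunctions of
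$\sum_Aw_A(I-P_A)$ with eigenvalues at least $\Delta_1(w)$. They span the orthogonal complement of the constants in $\cA$, and this gives the first case.

Let $f\in\cT$. The matrix $P_Af$ is antisymmetric and $S_A$-invariant. It therefore vanishes on $A\times A$, and each of its columns is constant on $A$.
Thus the matrix product $Q_A(P_Af)$ is zero, and
$$\|Q_Af\|=\|Q_A(f-P_Af)\|\leq\|f-P_Af\|\ .$$
Square, multiply by $w_A$, sum over $A$, and apply \eqref{one} to each column of $f$.
\end{proof}

For $F\in\cS$ this argument breaks down. The matrix $P_AF$ is constant on the off-diagonal part of $A\times A$ and zero on the diagonal, so that its
columns need not be constant on $A$. To state what is true on $\cS$, define for $4\leq a\leq n$
\begin{equation}\label{theta}
\theta_a:=\frac{a(n-1)}{(a-1)n}=1+\frac{n-a}{n(a-1)}\qquad{\rm and}\qquad r_a:=\theta_a\left(1-\frac{n-a}{2n(a-2)}\right)\ .
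\end{equation}
Multiplying out gives
\begin{equation}\label{rform}
r_a=1+\frac{(n-a)\,\big(a+(a-4)n\big)}{2n^2(a-1)(a-2)}\ .
\end{equation}
Hence $r_n=1$, and $r_a>1$ for $4\leq a<n$. Finally, put $r_2:=\frac34$ and $r_3:=\frac9{10}$, and let $rw$ denote the hypergraph with weights $r_{|A|}w_A$.

\begin{thm}\label{SYM}
For every $n\geq4$, every weighted hypergraph $w$ on $[n]$, and every $F\in\cS$,
\begin{equation}\label{sym}
\cE_2(F,F)\geq\Delta_1(rw)\,\|F\|^2\ .
\end{equation}
\end{thm}

We first deduce the results of the introduction from this estimate.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We have $w\geq w'$ and $rw\geq w'\geq\frac34w$. Lemma~\ref{EASY} and Theorem~\ref{SYM} therefore give \eqref{main2}. If there are no blocks of size two or
three, then $w'=w$, and \eqref{main1} follows from \eqref{main2} and \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MODES}]
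Let $w^\circ$ be $w$ with the weight of $[n]$ set to zero. By connectedness, $\Delta_1(w^\circ)>0$, and in particular $n\geq5$. With
$r_*:=\min_{4\leq a<n}r_a>1$,
$$\Delta_1(rw)\geq w_{[n]}+r_*\Delta_1(w^\circ)>w_{[n]}+\Delta_1(w^\circ)=\Delta_1(w)\ .$$
By Theorem~\ref{SYM}, a symmetric eigenfunction with eigenvalue $\Delta_1(w)$ has no component in $\cS$. It is also orthogonal to $\cT$, so it is a symmetric
element of $\cA$, and has the form $g(x)+g(y)$. The map sending $g$ to this function is injective and intertwines the one-particle and two-particle generators.
The claim follows.
\end{proof}

The next example shows how little room there is in \eqref{sym}. Its geometry is of the kind called mean-field in \cite[Section 1.2]{CQS}.

\begin{remark}\label{EXAMPLE}
Split $[n]$ into $R$ cells of equal size $c\geq2$. Fix $2\leq j<R$, and spread a total weight of one evenly over the unions of $j$ cells, so that $a=jc$.
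On the vectors that are constant on cells and have sum zero, $\sum_Aw_AQ_A$ is a scalar, equal to $\frac{j-1}{R-1}$ by taking the trace. On the vectors with sum zero
in every cell it equals $\frac jR$, which is larger. Thus $\Delta_1(w)=\frac{j-1}{R-1}=\frac{a-c}{n-c}$.

For $x\neq y$, let $F_{xy}=\frac1{c-1}-\frac1{n-1}$ if $x$ and $y$ share a cell, and $F_{xy}=-\frac1{n-1}$ otherwise. Then $F\in\cS$, and for every union of cells $A$,
$$\|F-P_AF\|^2=\frac a{c-1}-\frac a{a-1}=\frac{a(a-c)}{(c-1)(a-1)}\ .$$
Taking $A=[n]$ gives $\|F\|^2$, and therefore
$$\cE_2(F,F)=\theta_a\Delta_1(w)\|F\|^2\ .$$
For $a=n/2$ the factor $\theta_a$ is only $1+\frac1{n-2}$. A proof of \eqref{main1} thus cannot afford to lose any fixed fraction of the energy of the large blocks.
\end{remark}

For the next three sections, $F$ is a fixed element of $\cS$.

\section{Bounds for a single block}\label{BLOCK}

For a non-empty set $B\subseteq[n]$ and a vector $g$, put
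$$V_B(g):=\min_{t\in\R}\sum_{x\in B}(g_x-t)^2=\frac1{|B|}\sum_{\{x,y\}\subseteq B}(g_x-g_y)^2\ .$$
Let $F_z$ denote the column of $F$ with index $z$.

\begin{defi}
Define the symmetric matrix $M$ by
\begin{equation}\label{Mdef}
M_{xy}:=\sum_{z}F_{xz}F_{yz}+F_{xy}^2\ .
\end{equation}
For each block $A$, define
$$E_A:=\|F-P_AF\|^2\ ,\qquad T_A:=\tr(Q_AM)\ ,\qquad N_A:=\sum_{z\notin A}V_A(F_z)\ .$$
\end{defi}

The quantity $N_A$ is the energy of a particle in $A$ whose partner is outside $A$. As the next proof shows, $T_A$ is a multiple of the Dirichlet form of random
transpositions within $A$. The comparison of $E_A$ with $T_A$ could be read off from the eigenvalues of random transpositions found by Diaconis and Shahshahani \cite{DS}, but
a direct computation is shorter.

\begin{lm}\label{ENERGY}
For every block $A$,
\begin{equation}\label{energy}
E_A\geq\frac a{a-1}T_A+\frac{a-2}{a-1}N_A\ .
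\end{equation}
For $a\in\{2,3\}$ we have $E_A=2T_A\geq2N_A$. Moreover, $E_{[n]}=\|F\|^2$ and $T_{[n]}=\frac{n-1}n\|F\|^2$.
\end{lm}

\begin{proof}
Since $F$ is symmetric with zero diagonal, for $x\neq y$,
$$M_{xx}+M_{yy}-2M_{xy}=\sum_z(F_{xz}-F_{yz})^2-2F_{xy}^2=\sum_{z\neq x,y}(F_{xz}-F_{yz})^2\ .$$
Insert this in the second formula in \eqref{QA} and collect the terms with a given $z$. The result is
\begin{equation}\label{TA}
T_A=N_A+\frac{a-1}a\sum_{z\in A}V_{A\setminus\{z\}}(F_z)\ .
\end{equation}

Let $\overline F_A$ be the mean of $F_{xz}$ over distinct $x,z\in A$. The operator $P_A$ replaces these entries by $\overline F_A$. For $z\notin A$ it replaces the entries
$F_{xz}$ and $F_{zx}$, $x\in A$, by their mean over $x\in A$. It changes nothing else. Hence
\begin{equation}\label{EA}
E_A=2N_A+\sum_{z\in A}\ \sum_{x\in A\setminus\{z\}}(F_{xz}-\overline F_A)^2\ .
\end{equation}
The inner sum is at least $V_{A\setminus\{z\}}(F_z)$. By \eqref{TA}, $E_A\geq2N_A+\frac a{a-1}(T_A-N_A)$, which is \eqref{energy}.

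For $a=2$, the last terms in \eqref{TA} and \eqref{EA} both vanish. For $a=3$, let $p,q,s$ be the values of $F$ on the three pairs in $A$, and let
$\sigma=(p-q)^2+(q-s)^2+(s-p)^2$. The last terms in \eqref{TA} and \eqref{EA} are then $\sigma/3$ and $2\sigma/3$. This proves the second assertion.
For $A=[n]$, we have $N_A=0$, $\overline F_A=0$ and $V_{A\setminus\{z\}}(F_z)=\sum_xF_{xz}^2$, because the column sums of $F$ vanish.
\end{proof}

Suppose for a moment that $M$ were positive semidefinite. Taking the trace of \eqref{one} against $M$ would give
$\sum_Aw_AT_A\geq\Delta_1(w)\frac{n-1}n\|F\|^2$. Since $\frac a{a-1}\geq\frac n{n-1}$, the bound $\cE_2(F,F)\geq\Delta_1(w)\|F\|^2$ would follow without any use of the
last term in \eqref{energy}.

However, $M$ need not be positive, even on $\one^\perp$. Take $n=4$ and
$$F_{12}=F_{34}=1\ ,\qquad F_{13}=F_{24}=-1\ ,\qquad F_{14}=F_{23}=0\ .$$
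The vector $g=(1,-1,-1,1)$ satisfies $Fg=0$ and $\langle g,Mg\rangle=-8$. We shall use the last term in \eqref{energy} to pay for this lack of positivity.

\section{The median decomposition}\label{MEDIAN}

By a {\em tensor} we mean a real array $X=(X_{xyz})$ indexed by $[n]^3$. For a symmetric $n\times n$ matrix $\Lambda$, define the symmetric bilinear form
$$[X,Y]_\Lambda:=\sum_{x,x',y,z}\Lambda_{xx'}X_{xyz}Y_{x'yz}=\langle X,(\Lambda\otimes I\otimes I)Y\rangle\ .$$
It is linear in $\Lambda$, and it is positive semidefinite whenever $\Lambda$ is.

\begin{defi}
A tensor $\eta$ is {\em admissible} if it changes sign under the exchange of any two indices, and if $\sum_x\eta_{xyz}=0$ for all $y,z$.
Define the tensors $D$, $D'$ and $D''$ by
\begin{equation}\label{Ddef}
D_{xyz}:=F_{yz}(\delta_{xz}-\delta_{xy})\ ,\qquad D'_{xyz}:=D_{yzx}\ ,\qquad D''_{xyz}:=D_{zxy}\ .
\end{equation}
\end{defi}

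\begin{lm}\label{DPROP}
We have
\begin{equation}\label{dprop}
D_{xzy}=-D_{xyz}\ ,\qquad\sum_xD_{xyz}=0\ ,\qquad D+D'+D''=0\ .
\end{equation}
For every symmetric matrix $\Lambda$,
\begin{equation}\label{factor}
\tr(\Lambda M)=-[D',D'']_\Lambda\ .
\end{equation}
\end{lm}

\begin{proof}
The first two identities are clear from \eqref{Ddef}. Next,
$$D'_{xyz}=F_{xz}(\delta_{xy}-\delta_{yz})\qquad{\rm and}\qquad D''_{xyz}=F_{xy}(\delta_{yz}-\delta_{xz})\ .$$
The sum of the three tensors is therefore
$$\delta_{xz}(F_{yz}-F_{xy})+\delta_{xy}(F_{xz}-F_{yz})+\delta_{yz}(F_{xy}-F_{xz})\ ,$$
and each term vanishes because $F$ is symmetric. Finally,
\begin{eqnarray*}
-\sum_{y,z}D'_{xyz}D''_{x'yz}&=&\sum_{y,z}F_{xz}F_{x'y}(\delta_{yz}-\delta_{xy})(\delta_{yz}-\delta_{x'z})\\
&=&\sum_zF_{xz}F_{x'z}-F_{xx'}F_{x'x'}-F_{xx}F_{x'x}+F_{xx'}^2\ .
\end{eqnarray*}
This equals $M_{xx'}$, since the diagonal of $F$ is zero.
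\end{proof}

We now write $D=(D-\eta)+\eta$ with $\eta$ admissible, in such a way that \eqref{factor} becomes non-negative when $D$ is replaced by $D-\eta$.
The tensor $\eta$ depends non-linearly on $F$, and it also depends on $\Lambda$.

\begin{lm}\label{KEY}
Let $\Lambda$ be a positive semidefinite matrix with $\Lambda\one=0$. Then there is an admissible tensor $\eta$ such that
\begin{equation}\label{key}
\tr(\Lambda M)\geq[D,\eta]_\Lambda+[\eta,\eta]_\Lambda\ .
\end{equation}
\end{lm}

\begin{proof}
Choose a real orthonormal basis $\phi_1,\dots,\phi_n$ of eigenvectors of $\Lambda$, with $\phi_1=n^{-1/2}\one$ and eigenvalues $\ell_i\geq0$.
For a tensor $X$, let $\widehat X_{ijk}:=\langle X,\phi_i\otimes\phi_j\otimes\phi_k\rangle$. The same basis is used in all three places, so the map $X\mapsto\widehat X$ commutes
with permutations of the indices. In particular, $\widehat{D'}_{ijk}=\widehat D_{jki}$ and $\widehat{D''}_{ijk}=\widehat D_{kij}$, and \eqref{dprop} becomes
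\begin{equation}\label{dhat}
\widehat D_{ikj}=-\widehat D_{ijk}\ ,\qquad\widehat D_{1jk}=0\ ,\qquad\widehat D_{ijk}+\widehat D_{jki}+\widehat D_{kij}=0\ .
\end{equation}
Define $\eta$ by
$$\widehat\eta_{ijk}:={\rm median}\big(\widehat D_{ijk},\widehat D_{jki},\widehat D_{kij}\big)\ .$$

A cyclic permutation of $(i,j,k)$ permutes the three numbers. Exchanging $j$ and $k$ permutes them and reverses their signs. Hence $\widehat\eta$, and with it $\eta$, changes
sign under the exchange of any two indices. If $i=1$, then by \eqref{dhat} the three numbers have the form $0,t,-t$, so that $\widehat\eta_{1jk}=0$. This says that
$\sum_x\eta_{xyz}=0$. Thus $\eta$ is admissible.

The median of three numbers lies in the closed interval between any two of them. Therefore
$$[D'-\eta,\eta-D'']_\Lambda=\sum_{i,j,k}\ell_i\big(\widehat D_{jki}-\widehat\eta_{ijk}\big)\big(\widehat\eta_{ijk}-\widehat D_{kij}\big)\geq0\ .$$
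By Lemma~\ref{DPROP}, the left side equals
$$-[D',D'']_\Lambda+[D'+D'',\eta]_\Lambda-[\eta,\eta]_\Lambda=\tr(\Lambda M)-[D,\eta]_\Lambda-[\eta,\eta]_\Lambda\ ,$$
and \eqref{key} follows.
\end{proof}

We have no further information on $\eta$, and none is needed. For any admissible tensor, the term $[D,\eta]_{Q_A}$ does not involve the entries of $F$ inside $A$, and its square carries
the small factor $\frac1a-\frac1n$. This is the order of the margin $\theta_a-1$ found in Remark~\ref{EXAMPLE}.

\begin{lm}\label{CROSS}
For every admissible tensor $\eta$ and every block $A$,
\begin{equation}\label{cross}
[D,\eta]_{Q_A}^2\leq\frac{2(n-a)}{an}\,N_A\,[\eta,\eta]_{Q_A}\ .
\end{equation}
In particular, $[D,\eta]_Q=0$.
\end{lm}

\begin{proof}
By \eqref{Ddef} and the antisymmetry of $\eta$, for any symmetric $\Lambda$,
$$[D,\eta]_\Lambda=\sum_{x,x',y}\Lambda_{xx'}F_{xy}\eta_{x'yx}-\sum_{x,x',z}\Lambda_{xx'}F_{xz}\eta_{x'xz}=2\sum_{x,x',z}\Lambda_{xx'}F_{xz}\eta_{xx'z}\ .$$
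The terms with $x=x'$ vanish. Define the antisymmetric matrix $G$ by $G_{xz}:=\sum_{y\in A}\eta_{xyz}$, and let $B:=[n]\setminus A$. Then by \eqref{QA},
\begin{equation}\label{cross1}
[D,\eta]_{Q_A}=-\frac2a\sum_{x\in A}\sum_{z\in[n]}F_{xz}G_{xz}=-\frac2a\sum_{x\in A}\sum_{z\in B}F_{xz}G_{xz}\ .
\end{equation}
Here the terms with $z\in A$ have canceled, because $F$ is symmetric and $G$ is antisymmetric. This proves the lemma for $A=[n]$, and we now assume $a<n$.

Antisymmetry of $\eta$ gives $G\one_A=0$, and admissibility gives $G\one=0$. Hence $G\one_B=0$ and $\one_A^TG=0$. It follows that $Q_AGQ_B$ is just the restriction of $G$ to
$A\times B$, extended by zero. Let $\gamma$ be its Hilbert--Schmidt norm. Since $\one_A^TG=0$, we may subtract from $F_{xz}$ in \eqref{cross1} its mean over $x\in A$. The Cauchy--Schwarz
inequality then yields
\begin{equation}\label{cross2}
[D,\eta]_{Q_A}^2\leq\frac4{a^2}N_A\,\gamma^2\ .
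\end{equation}

It remains to bound $\gamma$. Define the unit vector
$$u:=\frac1s\Big(\one_A-\frac an\one\Big)\ ,\qquad s^2:=\frac{a(n-a)}n\ .$$
It is constant on $B$, so that $Q_Bu=0$. The two projections
$$\Pi_1:=Q_A\otimes uu^T\otimes Q_B\qquad{\rm and}\qquad\Pi_2:=Q_A\otimes Q_B\otimes uu^T$$
therefore have orthogonal ranges, both contained in the range of $Q_A\otimes I\otimes I$. By admissibility, $\sum_yu_y\eta_{xyz}=G_{xz}/s$, and so $\|\Pi_1\eta\|^2=\gamma^2/s^2$.
Exchanging the last two indices shows that $\|\Pi_2\eta\|^2$ has the same value. Thus
$$[\eta,\eta]_{Q_A}\geq\frac{2\gamma^2}{s^2}=\frac{2n}{a(n-a)}\gamma^2\ .$$
Together with \eqref{cross2}, this is \eqref{cross}.
\end{proof}

\section{The bound on the symmetric sector}\label{PROOF}

We apply Lemma~\ref{KEY} to a one-particle operator whose weights are somewhat larger than those of $rw$. The excess makes $[\eta,\eta]_\Lambda$ large enough to absorb the cross term, one block at a time.

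\begin{proof}[Proof of Theorem~\ref{SYM}]
Complete the definition \eqref{theta} by $\theta_2:=1$ and $\theta_3:=\frac65$. Then $\theta_a>r_a$ for $2\leq a<n$, and $\theta_n=r_n=1$. Let $\lambda:=\Delta_1(rw)$, and define
$$\Lambda:=\sum_Aw_A\theta_aQ_A-\lambda Q\ .$$
Then $\Lambda\one=0$, and by \eqref{one} for the hypergraph $rw$,
\begin{equation}\label{Lam}
\Lambda\geq\sum_{A\neq[n]}w_A(\theta_a-r_a)Q_A\geq0\ .
\end{equation}
Let $\eta$ be the admissible tensor provided by Lemma~\ref{KEY}. Using \eqref{Lam} for the last term in \eqref{key}, and $[D,\eta]_Q=0$ for the one before it, we obtain
\begin{equation}\label{step1}
\tr(\Lambda M)\geq\sum_{A\neq[n]}w_A\Big(\theta_a[D,\eta]_{Q_A}+(\theta_a-r_a)[\eta,\eta]_{Q_A}\Big)\ .
\end{equation}

For $A\neq[n]$, put $t=[\eta,\eta]_{Q_A}^{1/2}$. By Lemma~\ref{CROSS}, the expression in parentheses is at least
$$-\theta_a\left(\frac{2(n-a)}{an}N_A\right)^{1/2}t+(\theta_a-r_a)t^2\ \geq\ -\kappa_aN_A\ ,\qquad{\rm where}\quad\kappa_a:=\frac{\theta_a^2}{\theta_a-r_a}\,\frac{n-a}{2an}\ .$$
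Set $\kappa_n:=0$. By Lemma~\ref{ENERGY}, the left side of \eqref{step1} is $\sum_Aw_A\theta_aT_A-\lambda\frac{n-1}n\|F\|^2$. Hence
\begin{equation}\label{step2}
\lambda\|F\|^2\leq\sum_Aw_AC_A\ ,\qquad{\rm where}\quad C_A:=\frac n{n-1}\big(\theta_aT_A+\kappa_aN_A\big)\ .
\end{equation}
Since $\cE_2(F,F)=\sum_Aw_AE_A$, it suffices to check that $C_A\leq E_A$ for each block. We use Lemma~\ref{ENERGY} in each of the four cases.

For $a=n$, $C_A=\|F\|^2=E_A$.

For $4\leq a<n$, \eqref{theta} gives $\theta_a-r_a=\theta_a\frac{n-a}{2n(a-2)}$, and so $\kappa_a=\theta_a\frac{a-2}a$. Since $\frac n{n-1}\theta_a=\frac a{a-1}$,
$$C_A=\frac a{a-1}T_A+\frac{a-2}{a-1}N_A\leq E_A\ .$$

For $a=3$, we have $\kappa_3=\frac{4(n-3)}{5n}$ and $N_A\leq T_A=\frac12E_A$. Thus
$$C_A\leq\frac{6n+4(n-3)}{10(n-1)}E_A\leq E_A\ .$$

For $a=2$, we have $\kappa_2=\frac{n-2}n$ and again $N_A\leq T_A=\frac12E_A$. Thus
$$C_A\leq\frac{n+(n-2)}{2(n-1)}E_A=E_A\ .$$
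This proves \eqref{sym}, and completes the proofs of Theorems~\ref{MAIN} and \ref{MODES}.
\end{proof}

\begin{remark}
If all blocks have size two or three, then by Lemma~\ref{ENERGY} the form $\cE_2$ on $\cS$ depends on $w$ only through the matrix $\sum_Aw_AQ_A$. By \eqref{QA}, the same matrix arises from a weighted
graph, so that \eqref{main1} follows from \cite{CLR} and Lemma~\ref{EASY}. The two-particle case left open here is therefore that of small blocks mixed with larger ones. Even then,
\eqref{main2} gives the exact identity whenever $\Delta_1(w')=\Delta_1(w)$. This is so, for instance, if deleting the small blocks leaves the one-particle gap unchanged.
\end{remark}

\section{Sites with higher capacity}\label{BROAD}

The restriction on the size of the blocks disappears altogether when each site can hold at least two particles.

Let $J$ be a finite set with at least two elements, and give each site $i\in J$ an integer capacity $c_i\geq1$. Think of site $i$ as a cell $C_i$ consisting of $c_i$ slots. For $B\subseteq J$, let
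$A(B):=\bigcup_{i\in B}C_i$ and $c(B):=|A(B)|$. Assume that $n:=c(J)\geq4$, and let rates $v_B\geq0$ be given for $|B|\geq2$. At rate $v_B$, the particles at the sites of $B$ are placed in distinct,
uniformly chosen slots of $A(B)$. Only the sites of the particles are recorded.

This is the partial exclusion process with heat-bath updates. Let $\Gamma_k$ be its spectral gap with $k$ labeled particles. For the version on graphs in which particles jump one at a time, the analog of
Aldous' identity was studied by Kanegae and Wachi \cite{KW}. Here several particles move in a single update, so that even on a graph the generator is not that of an interchange process on the slots.

\begin{thm}\label{CAP}
Suppose that $c(B)\geq4$ whenever $v_B>0$. Then $\Gamma_2=\Gamma_1$. In particular, if $c_i\geq2$ for all $i$, this identity holds on every weighted graph and every weighted hypergraph.
\end{thm}

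\begin{proof}
Let $w$ be the hypergraph on the $n$ slots that gives weight $v_B$ to $A(B)$. The group of permutations that preserve every cell normalizes each $S_{A(B)}$. Hence the functions on $\Omega_k$ that depend
only on the sites of the particles form an invariant subspace for the block shuffle, and $\Gamma_k$ is the infimum in \eqref{gap} over this subspace. By Theorem~\ref{MAIN},
$$\Gamma_1\geq\Gamma_2\geq\Delta_2(w)=\Delta_1(w)\ .$$

It remains to show that $\Delta_1(w)\geq\Gamma_1$. The space $\R^n$ is the orthogonal sum of the vectors that are constant on cells and the ranges of the projections $Q_{C_i}$. On the range of $Q_{C_i}$,
the matrix $\sum_Aw_AQ_A$ acts as the scalar $d_i:=\sum_{B\ni i}v_B$. The vector $g=Q\one_{C_i}$ is non-zero, constant on cells and orthogonal to $\one$, and
$$\cE_1(g,g)=\sum_{B\ni i}v_B\,c_i\Big(1-\frac{c_i}{c(B)}\Big)\leq d_i\,c_i\Big(1-\frac{c_i}n\Big)=d_i\|g\|^2\ .$$
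Thus $d_i\geq\Gamma_1$ for every $i$, and so $\Delta_1(w)=\Gamma_1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Li} D.~Aldous, P.~Caputo, R.~Durrett, A.~E.~Holroyd, P.~Jung and A.~L.~Puha,
{\em The life and mathematical legacy of Thomas M.~Liggett}, Notices Amer. Math. Soc. {\bf 68} (2021); arXiv:2008.03137.

\bibitem{AKP} G.~Alon, G.~Kozma and D.~Puder, {\em On the Aldous--Caputo spectral gap conjecture for hypergraphs},
Math. Proc. Cambridge Philos. Soc. {\bf 179} (2025), 259--298.

\bibitem{BC} A.~Bristiel and P.~Caputo, {\em Entropy inequalities for random walks and permutations},
Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 60} (2024); arXiv:2109.06009.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer, {\em Proof of Aldous' spectral gap conjecture},
J. Amer. Math. Soc. {\bf 23} (2010), 831--851.

\bibitem{CQS} P.~Caputo, M.~Quattropani and F.~Sau, {\em Aldous' spectral gap phenomena in stochastic exchange models},
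arXiv:2609.10450.

\bibitem{Ce} F.~Cesi, {\em A few remarks on the octopus inequality and Aldous' spectral gap conjecture},
Comm. Algebra {\bf 44} (2016), 279--302.

\bibitem{DS} P.~Diaconis and M.~Shahshahani, {\em Generating a random permutation with random transpositions},
Z. Wahrsch. Verw. Gebiete {\bf 57} (1981), 159--179.

\bibitem{KW} K.~Kanegae and H.~Wachi, {\em The analogue of Aldous' spectral gap conjecture for the generalized exclusion process},
arXiv:2309.15524.

\bibitem{LP} N.~Levhari and D.~Puder, {\em Aldous-type spectral gaps in generalized symmetric groups}, arXiv:2605.22101.

\end{thebibliography}

\end{document}
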